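\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\fb}{\overline{\bf 5}}
\newcommand{\ffb}{\overline{\bf 50}}

\begin{document}

\begin{center}
{\Large\bf $\delta T/T$ in $SU(5)$ without Doublet--Triplet Tuning,\\[3pt]
Light Exotics or Moduli}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a four dimensional supersymmetric $SU(5)$ model of hybrid
inflation whose low energy spectrum is exactly that of the MSSM and whose
superpotential requires no cancellations between parameters. A
$U(1)_R\times U(1)_X$ symmetry is broken near the Planck scale by two hidden
$SU(2)$ gauge groups, in such a way that each of two charges has a fixed sign
on all order parameters. Holomorphy then forbids, to all orders in $1/M_P$, a
Higgs doublet mass, a constant in the superpotential and all higher powers of
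the inflaton, although the vacuum has no flat direction. $SU(5)$ is broken
throughout inflation. With the minimal K\"ahler potential,
$\delta T/T\propto(M/M_P)^{9/4}$, and a symmetry breaking scale
$M=(0.8-2)\times10^{16}$ GeV gives $n_s=0.968-0.977$. The right handed neutrino
mass scale is $M^2/M_P\sim10^{14}$ GeV. The gauge couplings unify and stay
perturbative up to $M_P$. Dimension five proton decay calls for sfermions near
100 TeV.
\end{abstract}

Supersymmetric (SUSY) hybrid inflation relates the microwave anisotropy
$\delta T/T$ to a symmetry breaking scale $M$~\cite{hybrid}. The measured
anisotropy places $M$ near $10^{16}$ GeV, where the gauge couplings of the
minimal supersymmetric standard model (MSSM) meet. The potential is flat because
a $U(1)_R$ symmetry keeps the superpotential linear in the inflaton. One would
like to have all this in $SU(5)$, the smallest simple unified group.

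Kyae and Shafi~\cite{ks} proposed such a model, with two adjoints and a global
$U(1)_X$ that also sets the seesaw scale. Their Higgs doublets are made light by
two fine-tunings. Their SUSY vacuum has several flat directions, one of which
changes the $SU(5)$ breaking scale itself. The spectral index they quote,
$n_s=0.98-1.00$, lies above the present values, $0.9682\pm0.0032$ from the
microwave background~\cite{cmb} and $0.9728\pm0.0027$ with DESI data
included~\cite{spt}.

Later work has been shaped by a no-go theorem: a four dimensional $SU(5)$ model
with finitely many multiplets cannot break to the MSSM, with or without extra
singlets, and retain a $U(1)_R$ or $Z^R_{n\geq3}$ symmetry~\cite{nogo}.
Accordingly the shifted, smooth and tribrid $SU(5)$ models contain a light color
octet and weak triplet, which upset unification~\cite{light,rz}. Antusch
{\it et al.}~\cite{ahss} avoid the doublet--triplet tuning, keep these relics,
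and restore unification with further light doublets and charged singlets. Ijaz
{\it et al.}~\cite{imr}, in a model of nonminimal Higgs inflation, also avoid
the tuning and raise the relic masses through operators that violate $U(1)_R$
explicitly.

Here we remove the tuning, the light exotics and the flat directions together,
while keeping every superpotential term that the symmetries allow. We know of no
earlier $SU(5)$ inflation model that does so. We use the observation of
Harigaya, Ibe and Suzuki~\cite{his}, implemented by them in $SU(5)\times SU(5)$,
that an R symmetry broken at a high scale can remain effective if its order
parameters carry other charges. In their model the unwanted terms return at
finite order. In ours they are holomorphic zeros~\cite{zeros} to all orders, and
the same zeros protect the inflaton.

We set $M_P=2.4\times10^{18}$ GeV to unity unless units are shown. In the
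original scenario, $W=\kappa S(\phi\bar\phi-M^2)$ gives $\delta T/T\propto M^2$,
and the symmetry breaks when inflation ends. If the bilinear is replaced by a
higher power, the symmetry is already broken during inflation and the potential
has a tree level slope~\cite{smooth}. We shall use the cubic form of this smooth
scenario, which was applied to an adjoint in Ref.~\cite{rz}, with a singlet
$\xi$ that also gives mass to the right handed neutrinos ${\bf 1}_i$:
\begin{equation}\label{start}
W\supset\kappa S(M^3-\xi^3)+y_{ij}\,\xi^2\,{\bf 1}_i{\bf 1}_j~.
\end{equation}

The global symmetry is $U(1)_R\times U(1)_X\times Z_3\times Z_3'$. It is
convenient to trade $X$ for $R'\equiv X+4R$, so that $W$ has $(R,R')=(1,4)$. The
charges of the matter fields, the Higgs ${\bf 5}$-plets and one pair of
${\bf 50}$-plets are given in Table I. All of them are neutral under $Z_3'$.

\begin{center}
\begin{tabular}{|c||ccc|cc|cc|}\hline
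 & ${\bf 10}_i$ & $\fb_i$ & ${\bf 1}_i$ & ${\bf 5}_H$ & $\fb_H$
 & ${\bf 50}$ & $\ffb$\\ \hline
$R$   & $7/10$ & $9/10$ & $1/2$ & $-2/5$ & $-3/5$ & $8/5$  & $7/5$\\
$R'$  & $9/5$  & $8/5$  & $2$   & $2/5$  & $-2/5$ & $12/5$ & $8/5$\\
$Z_3$ & $1$    & $0$    & $2$   & $1$    & $2$    & $1$    & $2$\\ \hline
\end{tabular}\\[6pt]
{\bf Table I}
\end{center}

\noindent All other fields will have integer $R$. The rotation $e^{10\pi iR}$ is
then an unbroken matter parity. We shall establish the following properties.

\noindent$\bullet$ The most general superpotential has an isolated SUSY vacuum
with the standard model gauge group and $\langle W\rangle=0$.

\noindent$\bullet$ The massless fields in this vacuum are exactly those of the
MSSM, including one pair of Higgs doublets, for generic couplings.

\noindent$\bullet$ The inflaton appears linearly in the superpotential.

\noindent$\bullet$ Unification is possible with $SU(5)$ weakly coupled up to
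$M_P$.

\noindent$\bullet$ An inflationary valley leads to this vacuum with no phase
transition and gives the observed spectrum.

\noindent The first three statements hold to all orders in $1/M_P$. The fourth
is a one loop result, and the fifth assumes the minimal K\"ahler potential.

To see where the difficulty lies, take the trial superpotential
\begin{equation}\label{trial}
W_1=\Tr\big[\Phi'(m\Phi+\beta\Phi^2)\big]+\frac{\lambda}{2}\,Q\,\Tr\,\Phi'^2~,
\end{equation}
with adjoints $\Phi$ and $\Phi'$ of R-charge $0$ and $1$. The first term breaks
$SU(5)$~\cite{iy} but leaves the $({\bf 3},{\bf 2})$ components of $\Phi'$
massless. The second term, introduced in Ref.~\cite{ks}, gives them a mass if
$Q$, with $R=-1$, has a large vacuum expectation value (VEV). But now $QS^2$ is
R-invariant and destroys inflation. A second $U(1)$ can forbid it, at the price
of another Goldstone multiplet. Discrete symmetries avoid Goldstone multiplets,
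but then the charges of the VEVs generate a finite group, and every element of a
finite group is a product of positive powers of its generators. Once no R
symmetry survives, a constant and an $S^2$ term are both allowed at some finite
order.

We therefore let both $U(1)$'s be anomalous under hidden gauge groups. The
dynamical scales fix the VEVs, and no VEV of the opposite charge is needed. We
take two $SU(2)$ groups with four doublets each, called $p$ and $q$. The
remaining fields are listed in Table II. Apart from the adjoints $\Phi$ and
$\Phi'$ they are $SU(5)$ singlets, and $a=1,\dots,6$.

\begin{center}
\begin{tabular}{|c||ccccc||cccc|}\hline
 & $\xi$ & $\sigma$ & $\Phi$ & $P,\,p$ & $Q,\,q$
 & $S,\,S'$ & $\Phi'$ & $Y_a$ & $Y'_a$\\ \hline
$R$    & 0 & 0 & 0 & 0 & $-1$ & 1 & 1 & 1 & 3\\
$R'$   & 0 & 0 & 1 & 1 & 0    & 4 & 2 & 2 & 4\\
$Z_3$  & 1 & 0 & 0 & 0 & 0    & 0 & 0 & 0 & 0\\
$Z_3'$ & 0 & 1 & 0 & 2 & 0    & 0 & 0 & 2 & 0\\ \hline
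\end{tabular}\\[6pt]
{\bf Table II}
\end{center}

We need one exact result~\cite{seiberg}. An $SU(2)$ theory with four massless
doublets generates no superpotential, and at low energy it is described by its
six mesons, subject to a quantum constraint. In a suitable basis for
${\cal P}\sim pp$ and ${\cal Q}\sim qq$,
\begin{equation}\label{constraint}
\sum_a{\cal P}_a^2=\Lambda_P^4~,\qquad\sum_a{\cal Q}_a^2=\Lambda_Q^4~.
\end{equation}
The instanton factors $\Lambda_P^4$ and $\Lambda_Q^4$ are spurions with the
charges of $p^4$ and $q^4$. The singlets $Y_a$, $Y'_a$ couple to the mesons as
in Ref.~\cite{iyit}, but here $P$ and $Q$ allow SUSY to remain unbroken.

Let ${\cal V}$ be the set of fields in the left half of Table II. Only these
acquire VEVs. Consider a monomial in ${\cal V}$ with $n_P$ factors from
$\{\Phi,P,p\}$ and $n_Q$ factors from $\{Q,q\}$, where an instanton factor
counts as four. Its charges are $(R,R')=(-n_Q,n_P)$. A product ${\cal O}$ of
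fields outside ${\cal V}$ can therefore enter $W$ only with
\begin{equation}\label{rule}
n_P=4-R'({\cal O})~,\qquad n_Q=R({\cal O})-1~.
\end{equation}
If either number is negative or fractional, ${\cal O}$ is absent to all orders.
Table III shows the most important forbidden operators.

\begin{center}
\begin{tabular}{|c||ccccc|}\hline
${\cal O}$ & constant & ${\bf 5}_H\fb_H$ & $S\,{\bf 5}_H\fb_H$
 & $S^n~(n\geq2)$ & ${\bf 10}\,{\bf 10}\,{\bf 10}\,\fb$\\ \hline
$n_P$ & $4$  & $4$  & $0$  & $4-4n$ & $-3$\\
$n_Q$ & $-1$ & $-2$ & $-1$ & $n-1$  & $2$\\ \hline
\end{tabular}\\[6pt]
{\bf Table III}
\end{center}

The vacuum and its spectrum depend only on operators ${\cal O}$ of degree at
most two. Tables I and II give the complete list of those that survive:
\begin{equation}\label{list}
\begin{array}{ll}
(n_P,n_Q)=(0,0): & S,~~S',~~{\bf 1}_i{\bf 1}_j~;\\
(n_P,n_Q)=(2,0): & \Phi',~~Y_a,~~{\bf 5}_H\ffb,~~\fb_H{\bf 50}~;\\
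(n_P,n_Q)=(0,1): & \Phi'\Phi',~~Y_aY_b~;\\
(n_P,n_Q)=(0,2): & Y'_a,~~{\bf 50}\,\ffb~.
\end{array}
\end{equation}
(The product $\Phi'Y_a$ has $n_P=0$ and so cannot be made gauge invariant.)
After $Z_3\times Z_3'$ is imposed, the terms involving only Table II are
\begin{align}\label{W}
W={}&\kappa S(M^3-\xi^3)+\kappa'S'(\sigma^3+\gamma\xi^3-M'^3)\nonumber\\
&+\Tr\big[\Phi'(\alpha P\sigma\Phi+\beta\Phi^2)\big]
 +\frac{\lambda}{2}\,Q\,\Tr\,\Phi'^2+e_{ab}\,QY_aY_b\nonumber\\
&+k_{ab}Y_a\big({\cal P}_b-c_bP^2-d_b\,\sigma\Tr\,\Phi^2\big)
 +k'_{ab}Y'_a\big({\cal Q}_b-c'_bQ^2\big)~.
\end{align}
We have removed $S\sigma^3$ by a unitary rotation of $(S,S')$. The two tadpoles
are the components of one vector in this space, and that vector is the only
parameter of positive mass dimension in $W$. As in any hybrid model, we take it
to be small in Planck units. Each coefficient in Eq.~(\ref{W}) stands for a
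power series in $\xi^3$ and $\sigma^3$. The higher terms are of relative size
$10^{-6}$. They only displace the solution below slightly, because it is
nondegenerate.

Set all fields outside ${\cal V}$ to zero. Since no term of $W$ is built from
${\cal V}$ alone, $W$ and its derivatives along ${\cal V}$ vanish identically.
It remains to solve the F-term equations of $S$, $S'$, $\Phi'$, $Y_a$ and
$Y'_a$. For
\begin{equation}
\Phi=u\,{\rm diag}(2,2,2,-3,-3)
\end{equation}
the D-terms vanish, $\Tr\,\Phi^2=30u^2$, and the traceless part of $\Phi^2$ is
$-u\Phi$. Using Eq.~(\ref{constraint}), we find in succession
\begin{gather}
\xi=M~,\qquad\sigma^3=M'^3-\gamma\xi^3~,\qquad
\beta u=\alpha P\sigma\equiv m~,\nonumber\\
P^4=\frac{\Lambda_P^4}{\sum_b\big(c_b+30\,d_b\,\alpha^2\sigma^3/\beta^2\big)^2}~,
\qquad Q^4=\frac{\Lambda_Q^4}{\sum_bc_b'^2}~.\label{vev}
\end{gather}
Because $W=dW=0$, this is a Minkowski vacuum of supergravity for any regular
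K\"ahler potential. The adjoint VEV is proportional to $\sigma$, so $SU(5)$
breaking is induced by the tadpole vector that also drives inflation.

We now show that there are no massless singlets. There are fifteen standard
model singlets in ${\cal V}$: $\xi$, $\sigma$, $u$, $P$, $Q$ and five
independent mesons from each hidden group. There are also fifteen in the right
half of Table II. Their mass matrix has the form
\begin{equation}\label{hessian}
\begin{pmatrix}0&J^T\\ J&B\end{pmatrix},
\end{equation}
where $J$ is the Jacobian of the fifteen F-term equations. Its determinant is
$-(\det J)^2$. A null vector of $J$ solves the linearized equations. The
equations of $S$ and $S'$ give $\delta\xi=\delta\sigma=0$. That of $\Phi'$ gives
$\delta u/u=\delta P/P$. For invertible $k$, those of $Y_a$ then give
$\delta{\cal P}_b=2{\cal P}_b\,\delta P/P$, and Eq.~(\ref{constraint}) forces
$\delta P=0$. In the same way $\delta Q=\delta{\cal Q}_b=0$. Hence
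$\det J\neq0$, and every singlet is massive.

Let $\phi_i$ denote the eigenvalues of $\Phi$. The traceless color and weak
blocks and the off-diagonal blocks of $\Phi$ and $\Phi'$ are coupled by the mass
$m+\beta(\phi_i+\phi_j)$. This equals $5m$ for the octets, $-5m$ for the weak
triplets and zero for the $({\bf 3},{\bf 2})$ components. The octets and
triplets thus have mass matrices
\begin{equation}\label{adj}
\begin{pmatrix}0&\pm M_\Sigma\\ \pm M_\Sigma&M_Q\end{pmatrix},\qquad
M_\Sigma=5m~,\qquad M_Q=\lambda Q~.
\end{equation}
The $({\bf 3},{\bf 2})$ pair in $\Phi'$ has mass $M_Q$. The pair in $\Phi$ is
absorbed by the gauge multiplets, which have mass $M_V=5g|u|$ for the kinetic
term $\Tr\,\Phi^\dagger\Phi$. No adjoint component remains massless.

We turn to doublet--triplet splitting. By Eq.~(\ref{list}) the Higgs sector is
\begin{equation}\label{WH}
W_H=y_1\,{\bf 5}_H\,\Phi^2\,\ffb+y_2\,\fb_H\,\Phi^2\,{\bf 50}
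+h\,Q^2\,{\bf 50}\,\ffb~,
\end{equation}
where $hQ^2$ includes the meson contributions. This is the missing partner
mechanism~\cite{mpm}, with $\Phi^2$ acting as the ${\bf 75}$~\cite{bt}. The
${\bf 50}$ contains no color singlet doublet, and ${\bf 5}_H\fb_H$ is forbidden
by Table III. The two doublets are therefore exactly massless.

To check that the color triplets are massive, write $\ffb$ as a tensor
$\Psi^{ab,cd}$ with the symmetries of the Riemann tensor and kinetic term
$\sum|\Psi^{ab,cd}|^2$. The first operator in Eq.~(\ref{WH}) is
$\epsilon_{abfge}\Psi^{ab,cd}\Phi^f_c\Phi^g_d\,{\bf 5}_H^e$. The coefficient of
the color component ${\bf 5}_H^3$ is
\begin{equation}
4u^2\big[13\,\Psi^{12,45}-12\,(\Psi^{14,52}+\Psi^{15,24})\big]
=100\,u^2\,\Psi^{12,45}~,
\end{equation}
by the cyclic identity. (For a doublet component the three weights are equal,
and the same identity gives zero.) Along the triplet direction
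$\Psi^{14,52}=\Psi^{15,24}=-\Psi^{12,45}/2$, so the canonical field is
$\sqrt{12}\,\Psi^{12,45}$. The triplet mass matrix is
\begin{equation}\label{triplet}
\begin{pmatrix}0&m_1\\ m_2&M_{50}\end{pmatrix},\qquad
m_{1,2}=\frac{50}{\sqrt3}\,y_{1,2}\,u^2~,\qquad M_{50}=hQ^2~,
\end{equation}
which is nonsingular. We define $M_T\equiv m_1m_2/M_{50}$. The other components
of the ${\bf 50}$-plets have mass $M_{50}$, and the ${\bf 1}_i$ are massive by
Eq.~(\ref{start}). This proves the first three properties. The no-go theorem is
respected, since no R symmetry survives in the vacuum.

The spectrum is simple enough for unification to be treated analytically. From
now on masses denote absolute values. At one loop, below the heavy thresholds,
\begin{equation}\label{rg}
\frac{2\pi}{\alpha_i(E)}=\frac{2\pi}{\alpha_5(M_P)}-b_i\ln E
-\sum_h b_i^h\ln M_h~,
\end{equation}
with $b=(33/5,1,-3)$. Only determinants of mass matrices enter. We may therefore
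assign $b^h=(-10,-6,-4)$ to $M_V$, $(5,3,2)$ to $M_Q$, $(0,4,6)$ to $M_\Sigma$,
$(2/5,0,1)$ to $M_T$ and $(35,35,35)$ to $M_{50}$. As a check,
$b_i+\sum_hb_i^h=37$ for each $i$. Eliminating $\alpha_5$ gives
\begin{align}
\frac3{\alpha_2}-\frac2{\alpha_3}-\frac1{\alpha_1}
&=\frac6{5\pi}\ln\frac{M_T}{E}~,\label{unif1}\\
\frac5{\alpha_1}-\frac3{\alpha_2}-\frac2{\alpha_3}
&=\frac{18}{\pi}\ln\frac{M_G}{E}~,\qquad
M_G^3\equiv\frac{M_V^2M_\Sigma^2}{M_Q}~.\label{unif2}
\end{align}
These have the same form as the matching conditions of minimal
$SU(5)$~\cite{hkn}. For sfermions and higgsinos at $10^2-10^3$ TeV and lighter
gauginos, the measured couplings require $M_G\approx(1-2)\times10^{16}$ GeV and
allow $M_T\sim10^{16}$ GeV~\cite{hkn}. The precise values depend on the
superpartner masses, and can be matched by adjusting $\lambda$ and $y_1y_2$.

As an example, take $g=0.7$ and
\begin{equation}\label{bench}
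Q=0.4,\quad P=0.1,\quad\sigma=0.012,\quad\lambda=h=y_{1,2}=1,\quad
\alpha=0.5,\quad\beta=0.02~.
\end{equation}
Then $u=0.03$, $M_V=0.105$, $M_\Sigma=0.003$ and $M_{50}=0.16$, so that
\begin{equation}
M_G=1.5\times10^{16}~{\rm GeV}~,\qquad M_T=1.0\times10^{16}~{\rm GeV}~.
\end{equation}
Equation (\ref{rg}) gives $\alpha_5^{-1}(M_P)\approx\alpha_3^{-1}(M_G)-13$,
where $\alpha_3^{-1}(M_G)\gtrsim25$ is the MSSM extrapolation. Thus $SU(5)$ is
still weakly coupled at $M_P$, despite the ${\bf 50}$-plets. The lightest
charged states beyond the MSSM have mass
$M_\Sigma^2/M_Q\approx5\times10^{13}$ GeV. The inverse of Eq.~(\ref{hessian})
has blocks $J^{-1}$ and $-J^{-1}B(J^T)^{-1}$. For the remaining couplings of
order $0.1-1$, its largest entry is of order $M_Q/m^2$. The lightest of these
singlets therefore has mass
\begin{equation}\label{m0}
m_0\sim m^2/M_Q\approx2\times10^{12}~{\rm GeV}~.
\end{equation}

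Equation (\ref{rule}) allows the Yukawa couplings
${\bf 10}\,{\bf 10}\,{\bf 5}_H$ and $\fb\,{\bf 1}\,{\bf 5}_H$, and it requires
$n_P=1$ in ${\bf 10}\,\fb\,\fb_H$. Inserting $\Phi$ on $\fb_H$ or on $\fb_i$,
with flavor matrices $f$ and $f'$, gives $Y_d=u(2f'-3f)$ and
$Y_e^T=-3u(f+f')$. The down quark and charged lepton masses are thus
independent. The right handed neutrino masses are at most of order $M^2/M_P$, as
in Ref.~\cite{ks}. For $M=1.4\times10^{16}$ GeV this is $8\times10^{13}$ GeV,
and a Dirac mass of 60 GeV then yields the atmospheric scale of $0.05$ eV.
Finally, ${\bf 5}_H\fb_H$ has the same charges as $Q$. The K\"ahler term
$\zeta Q^\dagger{\bf 5}_H\fb_H$ is therefore allowed, and after SUSY breaking it
gives $\mu\sim\zeta Q\,m_{3/2}$~\cite{gm}.

The Planck suppressed proton decay operator
${\bf 10}\,{\bf 10}\,{\bf 10}\,\fb$ is absent by Table III, and gauge boson
exchange is negligible for $M_V\sim10^{17}$ GeV. Triplet exchange is governed by
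the upper left entry of the inverse of Eq.~(\ref{triplet}), whose size is
$1/M_T$. For $M_T\sim10^{16}$ GeV and triplet Yukawa couplings like those of
minimal $SU(5)$, the limit on $p\to K^+\bar\nu$ can be met with sfermions of
order 100 TeV~\cite{hkkn}. We assume such a spectrum.\footnote{A suppression by
$\mu/M_{GUT}^2$ is claimed in Ref.~\cite{ks}. The triplet mass matrix there has
diagonal entries $\mu$, $M_A$ and off-diagonal entries $m_a$, $m_b$, with $M_A$,
$m_a$ and $m_b$ all of order $M_{GUT}$. The relevant entry of its inverse is
$M_A/(\mu M_A-m_am_b)\sim1/M_{GUT}$. That model therefore has dimension five
operators of the same order as ours.}

We now come to inflation, for which we take the K\"ahler potential to be minimal
apart from the $\zeta$ term. For $|\zeta Q|<1$ the MSSM scalars have positive
Hubble induced masses and stay at the origin. The Hubble rate will turn out to
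be $H\leq10^{11}$ GeV, well below $m_0$, so the heavy fields can be eliminated
by their SUSY equations. For given $S$ and $\xi$ the solution is
Eq.~(\ref{vev}) without the condition $\xi=M$. It leaves
$W=\kappa S(M^3-\xi^3)$ and adds to the K\"ahler potential a term $K_0$ that is
independent of $S$.

We take $|\gamma|M^3\ll M'^3$, for which $M'\approx2M$ is enough when
$|\gamma|\lesssim1$. Between $\xi=0$ and $\xi=M$ the adjoint VEV then changes by
a few per cent, and $K_0\sim0.2$ changes by about $2\times10^{-3}$. We absorb
$e^{K_0/2}$ into the couplings.

Write $\xi=Mxe^{i\theta}$, $z=|S|/M$ and $V_0=\kappa^2M^6$. In global SUSY,
\begin{equation}\label{V}
V=V_0\big(1-2x^3\cos3\theta+x^6+9z^2x^4\big)~.
\end{equation}
At fixed $z$ this is minimized, up to $Z_3$, by $\theta=0$ and
\begin{equation}\label{valley}
1-x^3=6z^2x~,\qquad V=V_0\,(1-x^3)\Big(1+\frac{x^3}{2}\Big)~.
\end{equation}
The first equation has exactly one positive root. As $z$ falls from infinity to
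zero, this root rises from 0 to 1, and $V$ falls monotonically from $V_0$ to
zero. The squared masses of $x$ and $\theta$ are
\begin{equation}
m_x^2=\frac{3V_0}{M^2}\,x\,(1+2x^3)~,\qquad m_\theta^2=\frac{9V_0}{M^2}\,x~,
\end{equation}
and both are positive along the whole path. The valley thus runs into the vacuum
(\ref{vev}) without a bifurcation. On it, $\xi$, $\sigma$, $\Phi$, $P$ and $Q$
are all nonzero, so the symmetry is already that of the vacuum. Any monopoles,
strings or walls formed earlier are inflated away.

For $z\gg1$ we have $x=M^2/3s^2$, where $s=\sqrt2|S|$ is the canonical inflaton.
Then $m_x^2=3H^2/s^2\gg H^2$, and inflation is single field. Minimal
supergravity multiplies $V_0$ by
$e^{|S|^2}(1-|S|^2+|S|^4)=1+|S|^4/2+\dots$~\cite{sugra}, so that
\begin{equation}\label{Vs}
V=V_0\Big(1-\frac{M^6}{54s^6}+\frac{s^4}{8}\Big)~.
\end{equation}
The other supergravity and radiative terms are suppressed by $s^2$ relative to
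the $s$-dependent terms shown. Define
\begin{equation}
t=\frac{9s^8}{8M^6}~,\qquad\delta=4ts^2\propto t^{5/4}~.
\end{equation}
Here $\delta$ is the ratio of the supergravity slope to the global SUSY slope.
In these variables
\begin{equation}
\frac{V'}{V}=\frac{s(1+\delta)}{8t}~,\qquad
\eta=\frac{V''}{V}=-\frac{7-3\delta}{8t}~,\qquad dN=\frac{dt}{1+\delta}~.
\end{equation}
Slow roll ends at $t\approx7/8$, where $\delta$ is negligible. At horizon exit,
therefore,
\begin{equation}\label{N}
N+\frac78=t\,F(\delta)~,\qquad
F(\delta)=\int_0^1\frac{dw}{1+\delta w^{5/4}}
=\sum_{n\geq0}\frac{4(-\delta)^n}{4+5n}~,
\end{equation}
where the series applies for $\delta<1$. The scalar amplitude
$A_s=V^3/12\pi^2V'^2$ and the spectral index follow:
\begin{equation}\label{result}
\frac{\delta T}{T}\propto A_s^{1/2}
=0.746\,\frac{\kappa\,t^{7/8}}{1+\delta}\Big(\frac{M}{M_P}\Big)^{9/4}~,\qquad
n_s=1-\frac{7-3\delta}{4t}~.
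\end{equation}
The numerical factor is $(4/\sqrt3\pi)(9/8)^{1/8}$.

These equations can be solved in parametric form. Given $N$ and $\delta$,
Eq.~(\ref{N}) fixes $t$. Then $s^2=\delta/4t$ and $M^6=9s^8/8t$, and
$A_s=2.1\times10^{-9}$ fixes $\kappa$. We use $N+7/8=50$, appropriate to the
pivot scale $0.05~{\rm Mpc}^{-1}$ and a reheat temperature of
$10^9-10^{10}$ GeV~\cite{planck}. Changing $N$ by two shifts $n_s$ by about
$0.001$. The results are in Table IV, where $r$ is the tensor to scalar ratio.

\begin{center}
\begin{tabular}{|ccc||cc|cc|}\hline
$\delta$ & $t$ & $s$ & $\kappa$ & $M$ (GeV) & $n_s$ & $r$\\ \hline
0.10 & 52.2 & 0.022 & 0.85 & $0.8\times10^{16}$ & 0.968 & $3\times10^{-8}$\\
0.25 & 55.3 & 0.034 & 0.26 & $1.4\times10^{16}$ & 0.972 & $7\times10^{-8}$\\
0.50 & 60.2 & 0.046 & 0.12 & $2.0\times10^{16}$ & 0.977 & $2\times10^{-7}$\\
\hline
\end{tabular}\\[6pt]
{\bf Table IV}
\end{center}

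\noindent For $\kappa$ between $0.1$ and $1$, the anisotropy puts $M$ within a
factor of about two of $M_G$. The middle row is compatible with
Eq.~(\ref{bench}), with $\sigma\approx2M$. It has $M\approx M_G$, and its $n_s$
lies between the two measurements quoted above. Smooth inflation was already
known to give $n_s\approx0.97$ when supergravity corrections are
small~\cite{smooth,sugra}. They are small here because $\xi$, whose VEV fixes
$s$, lies well below the adjoint VEV needed in Eq.~(\ref{triplet}).

We can now estimate the effects that were dropped. The inflaton energy displaces
the heavy fields from their SUSY solution, which changes $\eta$ by
$O(K_0H^2/m_0^2)$. The coupling $S'\xi^3$ induces a small $S'$, which changes
the last term of Eq.~(\ref{V}) by a relative amount of at most
$|3\kappa'\gamma\xi^2/m_0|^2$. With Eq.~(\ref{m0}) and Table IV, both are
$\lesssim10^{-3}$ at horizon exit. Soft SUSY breaking adds to $V'/V$ a term of
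order $m_{3/2}/\kappa M^3$. This is about $10^{-6}$ for $m_{3/2}=100$ TeV, while
$V'/V\gtrsim6\times10^{-5}$.

Some limitations should be stated. The absence of tuning is a property of the
superpotential. Like other F-term models, this one does not solve the $\eta$
problem: the allowed K\"ahler terms $|S|^4$ and $SQ(\Tr\,\Phi^{\dagger2})^2$
need coefficients below about $10^{-3}$ and $10^{-2}$ respectively. We have not
specified the SUSY breaking sector, and 100 TeV sfermions bring the usual tuning
of the electroweak scale. We assume that gravity respects the classical global
symmetries, and we neglect $SU(5)$ instantons. The model has no axion, unlike
that of Ref.~\cite{ks}. It has other SUSY vacua, such as $\Phi=0$, and we assume
that inflation starts on the standard model branch. Equation (\ref{start})
supplies the inflaton decay used for leptogenesis in Ref.~\cite{ks}, but we have
not computed the baryon asymmetry, the gravitino abundance or any defect
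production during preheating.

In conclusion, R-symmetric inflation in $SU(5)$ does not require light exotics,
flat directions or a doublet--triplet tuning. When $U(1)_R\times U(1)_X$ is
broken by hidden gauge dynamics with order parameters of fixed sign, the single
rule (\ref{rule}) keeps the doublets massless, $\langle W\rangle$ zero and the
superpotential linear in the inflaton, while every field beyond the MSSM becomes
massive. The anisotropy and the atmospheric neutrino mass are both accounted for
by a scale $M\approx M_G$, for which $n_s\approx0.972$. It would be worth
applying the same rule to $SO(10)$, where the no-go theorem also holds.

\begin{thebibliography}{99}

\bibitem{hybrid} G.~Dvali, Q.~Shafi and R.~Schaefer, Phys.\ Rev.\ Lett.\ {\bf 73}
(1994) 1886; E.~J.~Copeland, A.~R.~Liddle, D.~H.~Lyth, E.~D.~Stewart and
D.~Wands, Phys.\ Rev.\ D {\bf 49} (1994) 6410.

\bibitem{ks} B.~Kyae and Q.~Shafi, ``$\delta T/T$ and Neutrino Masses in
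$SU(5)$,'' Bartol preprint BA-04-05 (2004).

\bibitem{cmb} L.~Balkenhol {\it et al.}, arXiv:2512.10613.

\bibitem{spt} E.~Camphuis {\it et al.} (SPT-3G), arXiv:2506.20707.

\bibitem{nogo} M.~Fallbacher, M.~Ratz and P.~K.~S.~Vaudrevange, arXiv:1109.4797.
See also S.~M.~Barr, B.~Kyae and Q.~Shafi, hep-ph/0511097; M.-C.~Chen,
X.-G.~Liu, M.~Ratz and A.~Stewart, arXiv:2611.20386.

\bibitem{light} S.~Khalil, M.~U.~Rehman, Q.~Shafi and E.~A.~Zaakouk,
arXiv:1010.3657; M.~A.~Masoud, M.~U.~Rehman and Q.~Shafi, arXiv:1910.07554.

\bibitem{rz} M.~U.~Rehman and U.~Zubair, arXiv:1412.7619.

\bibitem{ahss} S.~Antusch, K.~Hinze, S.~Saad and J.~Steiner, arXiv:2308.11705.

\bibitem{imr} N.~Ijaz, M.~Mehmood and M.~U.~Rehman, arXiv:2308.14908.

\bibitem{his} K.~Harigaya, M.~Ibe and M.~Suzuki, arXiv:1505.05024. This paper
also reviews earlier $SU(5)\times SU(5)$ models in which the symmetry protecting
the doublets has a hidden gauge anomaly.

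\bibitem{zeros} M.~Leurer, Y.~Nir and N.~Seiberg, Nucl.\ Phys.\ B {\bf 420}
(1994) 468.

\bibitem{smooth} G.~Lazarides and C.~Panagiotakopoulos, Phys.\ Rev.\ D {\bf 52}
(1995) R559.

\bibitem{iy} K.-I.~Izawa and T.~Yanagida, hep-ph/9703350.

\bibitem{seiberg} N.~Seiberg, Phys.\ Rev.\ D {\bf 49} (1994) 6857.

\bibitem{iyit} K.-I.~Izawa and T.~Yanagida, Prog.\ Theor.\ Phys.\ {\bf 95}
(1996) 829; K.~Intriligator and S.~Thomas, Nucl.\ Phys.\ B {\bf 473} (1996) 121.

\bibitem{mpm} A.~Masiero, D.~V.~Nanopoulos, K.~Tamvakis and T.~Yanagida, Phys.\
Lett.\ B {\bf 115} (1982) 380; B.~Grinstein, Nucl.\ Phys.\ B {\bf 206} (1982)
387.

\bibitem{bt} Z.~Berezhiani and Z.~Tavartkiladze, Phys.\ Lett.\ B {\bf 396}
(1997) 150. There an anomalous gauged $U(1)$ protects the doublet mass.

\bibitem{hkn} J.~Hisano, T.~Kuwahara and N.~Nagata, arXiv:1304.0343; the method
is that of J.~Hisano, H.~Murayama and T.~Yanagida, Nucl.\ Phys.\ B {\bf 402}
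(1993) 46.

\bibitem{gm} G.~F.~Giudice and A.~Masiero, Phys.\ Lett.\ B {\bf 206} (1988) 480.

\bibitem{hkkn} J.~Hisano, D.~Kobayashi, T.~Kuwahara and N.~Nagata,
arXiv:1304.3651.

\bibitem{sugra} A.~D.~Linde and A.~Riotto, Phys.\ Rev.\ D {\bf 56} (1997) R1841;
M.~Yamaguchi and J.~Yokoyama, hep-ph/0402282; N.~Okada and O.~Seto,
arXiv:2506.15965.

\bibitem{planck} Y.~Akrami {\it et al.} (Planck), arXiv:1807.06211.

\end{thebibliography}

\end{document}
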